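\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{PB}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\bE}{\mathbf{E}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract Error Groups Via Arbitrary Unitary\\
Braid Group Representations}
\end{center}

\begin{abstract}
We study the unitary representations of the braid group $\B_n$ in which the pure braids form a nice error basis modulo phases. The Jones representation at $q=i$, of degree $2^{\lfloor (n-1)/2\rfloor}$, is an example. For $n\ge5$ we prove that it is the only example on qubits, up to a phase and the choice of sector. For $n\ge 7$ the degree of every other example is divisible by $p^{n(n-3)/2}$ for some odd prime $p$. We then construct other examples for all $n\ge3$, and show that the finite groups contained in their index groups are exactly the solvable ones. We also determine all extraspecial quotients of the pure braid groups, which answers a question of Franko, Rowell and Wang.
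\end{abstract}

\noindent Unitary Braid Representation, Nice Error Basis, Group of Central Type

\section{Introduction}

The errors treated by a stabilizer code belong to a Pauli group. Knill \cite{knill} replaced this group by an {\em abstract error group}, whose quotient by its center, the {\em index group}, labels a {\em nice error basis}. Klappenecker and R\"otteler \cite{kr} developed the resulting Clifford codes and showed that they are stabilizer codes whenever the index group is abelian.

Braids supply such groups. Building on \cite{jones}, Franko, Rowell and Wang \cite{frw} related the Jones unitary braid group representation (UBGR) at $q=i$ to a family of two-groups $\bE^\nu_n$. Zhang \cite{zhang} classified these as central products of dihedral and quaternion groups, viewed them as abstract error groups, and proposed braid representations as a source of new codes. All the index groups in this family are abelian. Other work on finite braid images treats given families, such as the Gaussian representations and their generalizations \cite{gj,gr}. Classification results such as \cite{flw,lechner} assume that a braid generator has two eigenvalues.

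In this paper we ask which UBGR send the pure braid group to an abstract error group in its error basis representation. We assume nothing about eigenvalues, locality or the index group, and we obtain three results.
\begin{enumerate}
\item For $n\ge5$ strands, the Jones UBGR at $q=i$ is the only solution whose degree is a power of two. For $n\ge7$ it is also the only solution of degree less than $3^{n(n-3)/2}$ (Theorem \ref{main}). The classification in \cite{zhang} thus extends from one family to all UBGR on qubits (Theorem \ref{list}).
\item Solutions with nonabelian index group exist for every $n\ge3$, and the index group can contain any prescribed finite solvable group (Theorem \ref{exist}).
\item An extraspecial group of order $p^{2r+1}$ is a quotient of the pure braid group on $n$ strands exactly when $2r<\binom n2$ (Theorem \ref{quot}). This answers the last question in the introduction of \cite{frw}.
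\end{enumerate}
Gagola \cite{gagola} embedded every solvable group in some index group. The point of the second result is that the index group is generated by the pure braids in a representation of the full braid group. Earlier work related to the third result is \cite{acc}, on homomorphisms from pure braid groups to Heisenberg groups, and \cite{cp}, on extraspecial quotients of surface braid groups.

Section 2 collects definitions and standard facts. Section 3 proves the classification and compares the resulting groups with the Pauli groups. Section 4 constructs the nonabelian examples. Section 5 lists what remains open.

\section{Nice error bases and pure braid groups}

We write $G'$ for the commutator subgroup of $G$, $Z(G)$ for its center and $\widehat G$ for its group of linear characters. The dihedral and quaternion groups of order 8 are $D$ and $Q$. The symbol $\circ$ denotes a central product, and $D^k$ and $QD^{k-1}$ are central products of $k$ factors. Finite group theory is used as in \cite{gor}.

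A finite subgroup $G\subset PU(d)$ is a {\em nice error basis} if $|G|=d^2$ and its nontrivial elements have traceless representatives. A finite $G\subset PU(d)$ is irreducible exactly when $\sum_{g\in G}|\mathrm{Tr}\,g|^2=|G|$. Hence
\begin{equation}\label{crit}
G \text{ is a nice error basis}\iff G\text{ is irreducible and }|G|\le d^2 .
\end{equation}
Howlett and Isaacs \cite{hi} proved, using the classification of finite simple groups, that every such $G$ is solvable.

Let $b_1,\dots,b_{n-1}$ be the Artin generators of $\B_n$, $n\ge3$, and let $\PP_n$ be the kernel of $\B_n\to\Ss_n$. Subsets of $\{1,\dots,n\}$ with two or three elements are called {\em edges} or {\em triples}. We use the following standard facts \cite{birman}.
\begin{description}
\item[(P1)] $\PP_n$ is generated by $A_{ij}=A_{ji}=b_{j-1}\cdots b_{i+1}b_i^2b_{i+1}^{-1}\cdots b_{j-1}^{-1}$, $i<j$. Their classes form a basis of $\PP_n/\PP_n'$, which $\B_n$ permutes through $\Ss_n$. The center is generated by the full twist, whose class is the sum of the basis elements, and $\PP_n\cong\Z\times\PP_n/Z(\PP_n)$.
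\item[(P2)] The subgroup $\PP_I=\langle A_{ij}:i,j\in I\rangle$ is conjugate in $\B_n$ to $\PP_{\{1,\dots,|I|\}}$. For disjoint edges, $A_{ij}$ commutes with a $\PP_n$-conjugate of $A_{lm}$. The group $\PP_n'$ is the normal closure of the groups $\PP_I'$ with $|I|=3$.
\item[(P3)] For $g\in\B_n$ and a triple $I$, let $f_I(g)\in\B_3$ be formed by the strands that start in $I$. Then $f_I(gg')=f_{g'I}(g)f_I(g')$. The map $f_I$ sends $\PP_I$ isomorphically onto $\PP_3$, and it kills $\PP_{I'}'$ for every other triple $I'$.
\item[(P4)] $\B_3/Z(\B_3)\cong PSL_2(\Z)$. The image $F$ of $\PP_3$ in this group is the congruence subgroup of level two, and it is free of rank two.
\end{description}
Products of maps such as the $f_I$ are studied in \cite{cfr}.

We call $\rho:\B_n\to U(d)$, $d>1$, an {\em error representation} if the image $G$ of $\PP_n$ in $PU(d)$ is a nice error basis. The center of $E=\rho(\PP_n)$ then consists of scalars, and $G=E/Z(E)$ is the index group. When $E$ is finite, it is an abstract error group. This can always be arranged by multiplying the $\rho(b_i)$ by a common phase so that they have determinant one.

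The basic example starts from unitary matrices $T_1,\dots,T_{n-1}$ that act irreducibly and satisfy the relations of the group $\bE^{-1}_{n-1}$,
\begin{equation}\label{T}
T_i^2=-1,\qquad T_iT_{i+1}=-T_{i+1}T_i,\qquad T_iT_j=T_jT_i\quad(|i-j|\ge2).
\end{equation}
There is one such system for odd $n$ and there are two for even $n$, all of degree $2^k$ with $k=\lfloor(n-1)/2\rfloor$. For every phase $\alpha$,
\begin{equation}\label{J}
\rho(b_i)=\alpha\check R_i,\qquad \check R_i=(1+T_i)/\sqrt2,
\end{equation}
is an error representation \cite{frw,zhang}. We say that it is of {\em Jones type}. The choice $\alpha=-e^{-i\pi/4}$ gives the sectors of the Jones UBGR at $q=i$.

\section{Abstract error groups from braid representations}

We first prove that error representations of small degree, and those on qubits, are of Jones type. We then list the groups that occur.

\subsection{The classification of error representations}

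\begin{thm}\label{main}
Let $\rho:\B_n\to U(d)$ be an error representation with index group $G$. Assume that $n\ge7$, or that $n\ge5$ and $G$ is nilpotent. Then exactly one of the following holds:
\begin{enumerate}
\item[(a)] $\rho$ is of Jones type, and $d=2^{\lfloor(n-1)/2\rfloor}$;
\item[(b)] $G$ is nonabelian, and $p^{n(n-3)/2}$ divides $d$ for some odd prime $p$.
\end{enumerate}
\end{thm}

Call a quotient $G$ of $\PP_n$ {\em braided} if its kernel is normal in $\B_n$. Call it {\em flat} if
\begin{equation}\label{flat}
A_{ij}A_{lm}=A_{il}A_{jm}\quad\text{in } G/G'\quad\text{for all distinct } i,j,l,m.
\end{equation}
The proof uses four lemmas. The first treats abelian index groups and the second treats index groups that are not flat. The last two show that a flat index group is abelian.

\begin{lem}\label{ab}
For $n\ge3$, an error representation with abelian index group is of Jones type.
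\end{lem}

\begin{proof}
Commutators in $E$ are scalars, so they define an $\Ss_n$-invariant alternating bicharacter on $\PP_n/\PP_n'$. By (P2) its value on two disjoint edges is $1$. The ordered pairs of adjacent edges form one $\Ss_n$-orbit, so on these it has a constant value $c=c^{-1}$. Since $E$ is nonabelian, $c=-1$.

It follows that $\rho(A_{ij}^2)$ and $\rho(A_{ij}A_{jl}A_{il})$ commute with all generators of $E$, and so they are scalars. Hence the $\rho(b_i)^2$ generate $E$ modulo scalars. As the $b_i$ are conjugate, we can write $\rho(b_i)^2=\theta T_i$ with a single phase $\theta$ and an irreducible system (\ref{T}).

Let $|i-j|=1$. The class of $b_ib_j^2b_i^{-1}$ is the third edge of the triple containing the edges of $b_i^2$ and $b_j^2$. Therefore
\[
\rho(b_i)T_j\rho(b_i)^{-1}=\varepsilon\,T_iT_j
\]
for a scalar $\varepsilon$, and squaring gives $\varepsilon=\pm1$. All the ordered pairs $(b_i,b_{i\pm1})$ are simultaneously conjugate in $\B_n$, so $\varepsilon$ does not depend on $i,j$. Changing the signs of $\theta$ and of all the $T_i$ changes the sign of $\varepsilon$, so we may take $\varepsilon=1$.

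Now $\rho(b_i)$ and $\check R_i$ conjugate every $T_j$ in the same way. By Schur's lemma $\rho(b_i)=\alpha_i\check R_i$, and the braid relations give $\alpha_i=\alpha_{i+1}$.
\end{proof}

\begin{lem}\label{nonflat}
Let $n\ge5$. If the index group of an error representation of degree $d$ is not flat, then $p^{n(n-3)/2}$ divides $d$ for some odd prime $p$.
\end{lem}

\begin{proof}
(1). Operators attached to characters. We write $\mu\in\widehat G$ additively, as a function $\mu_{ij}=\mu(A_{ij})$ from edges to $\mathbb Q/\Z$. The group $\Ss_n$ acts on $\widehat G$ by permuting edges. The trace of $\rho(g)$, $g\in\PP_n$, vanishes unless $g$ is trivial in $G$. So twisting $\rho|_{\PP_n}$ by $\mu$ does not change its character. Hence there is a unitary $u_\mu$, unique up to a phase, with
\[
\rho(g)\,u_\mu\,\rho(g)^{-1}=e^{2\pi \sqrt{-1}\,\mu(g)}u_\mu\qquad(g\in\PP_n).
\]
By uniqueness, $u_\mu u_\nu$ is proportional to $u_{\mu+\nu}$, and $\rho(b)u_\mu\rho(b)^{-1}$ is proportional to $u_{b\mu}$ for $b\in\B_n$. Thus $\beta(\mu,\nu)=[u_\mu,u_\nu]$ is an $\Ss_n$-invariant alternating bicharacter on $\widehat G$.

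(2). A Specht module. We argue as in James's submodule theorem \cite{james}. Let $\epsilon_{ij}$ be the indicator function of an edge. For distinct $i,j,l,m$ put
\[
\kappa=(1-(ij))(1-(lm))\in\Z[\Ss_n],\qquad e=\epsilon_{il}-\epsilon_{jl}-\epsilon_{im}+\epsilon_{jm}.
\]
Then
\begin{equation}\label{kappa}
\kappa\mu=(\mu_{il}-\mu_{jl}-\mu_{im}+\mu_{jm})\,e .
\end{equation}
Since $G$ is not flat, some $\kappa\mu$ is nonzero. So $\widehat G$ contains $e/p$ for some prime $p$. It therefore contains the group $M$ generated by all the signed four-cycles $e/p$. This is the Specht module $S^{(n-2,2)}$ over $\Z_p$, which has dimension $n(n-3)/2$ in every characteristic \cite{james}.

(3). The prime $p$ is odd. Suppose that $p=2$, and let $t_{ijl}=\epsilon_{ij}+\epsilon_{jl}+\epsilon_{il}$. Modulo 2, both $t_{123}+t_{234}$ and $t_{234}+t_{345}$ are four-cycles. Hence $\mu=(t_{123}+t_{345})/2$ lies in $M$. It is fixed by the transposition $(12)$, so $\rho(b_1)u_\mu\rho(b_1)^{-1}=c\,u_\mu$ for a scalar $c$. Since $u_\mu^2$ is a scalar, $c^2=1$. Thus $\rho(A_{12})=\rho(b_1)^2$ commutes with $u_\mu$. This contradicts $\mu_{12}=1/2$.

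(4). Divisibility. Let $\mu=e/p$ and $\nu\in M$. By (\ref{kappa}), $\kappa\mu=4\mu$ and $\kappa\nu$ is a multiple of $\mu$. Invariance of $\beta$ gives
\[
\beta(\mu,\nu)^4=\beta(\kappa\mu,\nu)=\beta(\mu,\kappa\nu)=1 .
\]
As $p$ is odd, $\beta$ is trivial on $M$. So the $u_\mu$, $\mu\in M$, commute, and they can be rescaled to a linear representation of $M$. For $\mu\ne0$ the operator $u_\mu$ is conjugate to a different multiple of itself, so it is traceless. The representation is therefore a multiple of the regular one, and $|M|$ divides $d$.
\end{proof}

For a triple $I=\{i<j<l\}$ put $c_I=[A_{ij},A_{il}]$.

\begin{lem}\label{nil}
Let $n\ge5$, and let $E$ be a nilpotent braided quotient of $\PP_n$ such that $E/Z(E)$ is flat. Then $|E'|\le2$, and the image of any $c_I$ generates $E'$.
\end{lem}

\begin{proof}
Let $\gamma_1=E,\gamma_2=E',\dots$ be the lower central series. Let $c(i;j,l)$ be the class of $[A_{ij},A_{il}]$ in $\gamma_2/\gamma_3$. Modulo $\gamma_3$, commutators are bimultiplicative and depend only on the classes of their arguments modulo $Z(E)E'$. By (P2), they are trivial on disjoint edges.

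For five distinct indices, flatness gives $A_{il}A_{ms}\equiv A_{im}A_{ls}$. Taking commutators with $A_{ij}$ yields $c(i;j,l)=c(i;j,m)$. Also $c(i;j,l)=c(i;l,j)^{-1}$. So $c(i;j,l)=c_i$ depends only on $i$, and $c_i^2=1$. Since $A_{ij}$ commutes with the full twist of $\PP_{\{i,j,l\}}$, we get $c_ic_j=1$. Thus all the $c_i$ equal one element $c$, which generates $\gamma_2/\gamma_3$ and has order at most two. In particular $\B_n$ fixes $c$.

The commutator pairing $\gamma_2/\gamma_3\times E/E'\to\gamma_3/\gamma_4$ is $\B_n$-equivariant. It is trivial on $(c,A_{45})$, because $c_{\{1,2,3\}}$ commutes with $A_{45}$. So it is trivial on every $(c,A_{lm})$. Hence $\gamma_3=\gamma_4$, and nilpotency gives $\gamma_3=1$.
\end{proof}

\begin{lem}\label{solv}
For $n\ge7$, every finite solvable flat braided quotient of $\PP_n$ is nilpotent.
\end{lem}

\begin{proof}
(1). An affine action. Let $G$ be a counterexample of least order, and let $W$ be a minimal nontrivial $\B_n$-invariant subgroup. Then $W$ is an elementary abelian $\ell$-group for some prime $\ell$, and $\bar G=G/W$ is nilpotent.

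Let $R$ be a Hall $\ell'$-subgroup of $G$. Its image is characteristic in $\bar G$, so $C_W(R)$ is $\B_n$-invariant. If $C_W(R)=W$, then $G$ is the direct product of $R$ and its Sylow $\ell$-subgroup, and is nilpotent. So $C_W(R)=1$, and the Frattini argument gives $G=W\rtimes N_G(R)$.

Thus $G$ acts on $W$ by affine maps. Extend scalars to $\overline{\mathbb F}_\ell$ and pass to an irreducible quotient module $V$. We obtain an affine action of $\PP_n$ on $V$ whose image contains a nonzero translation. Its linear part is a nontrivial irreducible representation of $\bar G$. By Lemma \ref{nil}, all the $c_I$ and their $\B_n$-conjugates have the same central image in $\bar G$, of order at most two. It acts on $V$ as $1$ or as $-1$.

(2). Suppose that it acts as $-1\ne1$. Then every $\B_n$-conjugate of every $c_I$ has exactly one fixed point in $V$. Let $o_I$ be the fixed point of $c_I$. If $I_4$ has four elements, then by (P2) the group $\PP_{I_4}$ commutes with a $\B_n$-conjugate of $c_{\{5,6,7\}}$. So $\PP_{I_4}$ has a fixed point, and this must be $o_I$ for each triple $I\subset I_4$. Hence all the $o_I$ coincide, and this point is fixed by every $A_{ij}$. That is impossible for an action containing a nonzero translation.

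(3). Suppose that it acts as $1$. Then $V$ is a line, and the linear part is a nontrivial character $\chi$ of $G$. Write $\chi_{ij}=\chi(A_{ij})$. The image $\Lambda$ of $\PP_n$ in the affine group of the line is nonabelian. By (P2), $\PP_I$ has nonabelian image for some triple $I$. After conjugating by a braid we may take $I=\{1,2,3\}$.

A nontrivial affine map of a line has abelian centralizer, so a nonabelian group of such maps has trivial centralizer. Hence $A_{lm}$ acts trivially for all $l,m\ge4$. Flatness now shows that for $i\le3$ the value $x_i=\chi_{il}$ is independent of $l\ge4$, and that $\chi_{ij}=x_ix_j$ for $i,j\le 3$. Since $\chi\neq1$, some $x_i\ne1$.

Let $N_l=\langle A_{il}:i\ne l\rangle$ be the kernel of the map that forgets strand $l$. We have just seen that $\chi$ is nontrivial on $N_4$ and on $N_5$. The image of $N_4$ is normal in $\Lambda$. It contains an element with nontrivial linear part, and also the commutator of that element with a nonzero translation. So it is nonabelian. But $[N_4,N_5]$ lies in $N_4\cap N_5$, which is the normal closure of $A_{45}$ and acts trivially. Hence the image of $N_5$ centralizes that of $N_4$, and so is trivial. This is a contradiction.
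\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $G$ is not flat, Lemma \ref{nonflat} gives the divisibility in (b). Then $d$ is not a power of two, so $G$ is nonabelian by Lemma \ref{ab}.

If $G$ is flat, then it is nilpotent, either by assumption or by \cite{hi} and Lemma \ref{solv}. So $E$ is nilpotent. By Lemma \ref{nil}, $E'$ has order at most two and is therefore central. Thus $G$ is abelian, and Lemma \ref{ab} gives (a).
\end{proof}

\begin{cor}\label{qubit}
An error representation of $\B_n$ of degree $d$ is of Jones type in each of the following cases:
\begin{enumerate}
\item[(a)] $n\ge5$ and $d$ is a power of two;
\item[(b)] $n\ge7$ and $d<3^{n(n-3)/2}$;
\item[(c)] $n\ge7$, $n>3+2\log_3m$, and it is a subrepresentation of the representation on $(\C^m)^{\otimes n}$ given by a unitary Yang--Baxter operator.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), $G$ is a two-group and hence nilpotent. Case (b) is immediate. In case (c), $d\le m^n<3^{n(n-3)/2}$.
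\end{proof}

\begin{remarks}
Case (a) does not depend on \cite{hi}. By \cite{kr}, all the Clifford codes of the error groups in Corollary \ref{qubit} are stabilizer codes. Step (3) of Lemma \ref{solv} is a vanishing statement for cohomology with rank one coefficients; for complex coefficients see \cite{cs}.
\end{remarks}

\subsection{Comparisons with the Pauli groups}

The real and complex Pauli groups on $k$ qubits are $D^k$ and $\Z_4\circ D^k$. Zhang \cite{zhang} proved that $\bE^{-1}_{2k}\cong D^k$ for $k\equiv0,3 \pmod 4$, and that $\bE^{-1}_{2k}\cong QD^{k-1}$ for $k\equiv1,2\pmod4$. Together with Corollary \ref{qubit}, this gives the complete list on qubits.

\begin{thm}\label{list}
Let $n\ge5$ and $k=\lfloor(n-1)/2\rfloor$. The finite groups $\rho(\PP_n)$, where $\rho$ is an error representation whose degree is a power of two, are exactly
\[
\begin{array}{ll}
\Z_m\circ D^k, & \text{if } 4\mid m \text{ or } k\equiv0,3 \pmod 4,\\[2pt]
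\Z_m\circ QD^{k-1}, & \text{otherwise.}
\end{array}
\]
The central products identify the central involutions. The integer $m$ runs over the positive multiples of $4$ if $n\equiv2\pmod4$, and over all positive even integers otherwise.
\end{thm}

\begin{proof}
By Corollary \ref{qubit}, $\rho$ has the form (\ref{J}). Put $\theta=\alpha^2$. Then $\rho(b_1^2b_2^2)=\theta^2T_1T_2$ and $\rho(b_1b_2^2b_1^{-1})=\theta T_1T_2$, so $\theta\in E$. The $\check R_i$ normalize the group generated by the $T_j$. Hence $E=\langle\theta,T_1,\dots,T_{n-1}\rangle$.

The matrices $T_1,\dots,T_{2k}$ generate a copy of $\bE^{-1}_{2k}$. For $n=2k+2$, the product $T_1T_3\cdots T_{2k+1}$ is a scalar with square $(-1)^{k+1}$. So $E=Z(E)\circ\bE^{-1}_{2k}$, where $Z(E)$ is generated by $-1$ and $\theta$, together with $\sqrt{-1}$ when $n\equiv2\pmod4$. The phase $\theta$ can be any root of unity. The list follows from Zhang's result and $\Z_4\circ Q\cong\Z_4\circ D$.
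\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$n \bmod 8$ & $0,1,7$ & $2,6$ & $3,4,5$\\
\hline\hline
smallest group & $D^k$ & $\Z_4\circ D^k$ & $QD^{k-1}$\\
\hline
comparison & real Pauli & complex Pauli & not Pauli\\
\hline
\end{tabular}
\caption{The smallest abstract error group from $\B_n$ on qubits, $n\ge5$.}
\end{center}
\end{table}

\begin{remarks}
Two statements in the literature need adjusting. First, the Jones normalization has $\theta=-\sqrt{-1}$, so for $n=2k+1$ the pure braid image is $\Z_4\circ D^k$. The group $\bE^1_{2k}\cong D^k$ given in \cite{frw,zhang} is the subgroup of index two generated by the $\rho(b_i^2)$. Second, the groups in \cite{zhang} with center $\Z_2\times\Z_2$ have no faithful irreducible representation. It is their images in the two sectors that are abstract error groups.
\end{remarks}

\subsection{Abstract error groups as quotients of $\PP_n$}

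Many more groups occur if the representation of $\PP_n$ need not extend to $\B_n$. Let $E$ be an abstract error group with abelian index group $G$. Its center is cyclic, and commutators give a nondegenerate alternating form on $G$. So $G$ is an orthogonal sum $\Z_{m_1}^2\oplus\dots\oplus\Z_{m_r}^2$ with $1<m_1\mid\dots\mid m_r$. Its {\em rank}, the least number of generators, is $2r$.

\begin{thm}\label{quot}
An abstract error group with abelian index group of rank $2r$ is a quotient of $\PP_n$ if and only if $2r<\binom n2$. In particular, for every prime $p$, this is the condition for either extraspecial group of order $p^{2r+1}$ to be a quotient of $\PP_n$.
\end{thm}

\begin{proof}
If $E$ is a quotient of $\PP_n$, the full twist maps into $Z(E)$. By (P1), $G$ then has rank at most $\binom n2-1$.

Conversely, the orthogonal decomposition shows that $E$ is a quotient of $\Z\times F^r$, where $F^r$ is a direct power. By (P1) it suffices to map $\PP_n/Z(\PP_n)$ onto $F^s$ for $s=\lfloor(\binom n2-1)/2\rfloor$. Suppose that $I_1,\dots,I_s$ are triples, each having two edges that lie in no earlier triple. The $f_{I_j}$ define a homomorphism $\PP_n/Z(\PP_n)\to F^s$, whose image contains $(F')^s$ by (P3). The two new edges of $I_j$ give a basis of the $j$-th factor of $(F/F')^s$ and vanish in the earlier factors. So the homomorphism is onto.

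To find the triples, mark the edge $12$ as used and add the vertices $v=3,\dots,n$ in turn. We keep at most one edge unused among the vertices present. If there is an unused edge $xy$ when $v$ is added, choose a third old vertex $z$, and take $\{v,x,z\}$ followed by $\{v,x,y\}$. In either case, pair off the old vertices not yet joined to $v$, leaving at most one, and take $\{v,a,b\}$ for each pair $\{a,b\}$. Every triple uses exactly two new edges, and at most one edge is unused at the end. So there are $s$ triples.
\end{proof}

\section{Nice error bases with nonabelian index groups}

We now show that case (b) of Theorem \ref{main} occurs for every odd prime, and that solvability is the only restriction on subgroups of the index group.

\begin{thm}\label{exist}
Let $S$ be a finite solvable group of composition length $r$. Let $N\ge5$ be odd and prime to $|S|$, with $N^2\ge2r+6$. There is an integer $h$ such that, for every $n\ge3$, the group $\B_n$ has an error representation of degree
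\[
N^{\binom n2-1}\,h^{\binom n3}
\]
whose index group contains $S$. Consequently, for each $n\ge3$, a finite group embeds in the index group of an error representation of $\B_n$ if and only if it is solvable.
\end{thm}

Let $\Omega_n$ be the group of functions from edges to $\Z_N$, modulo constant functions. Counting crossings gives an affine action of $\B_n$,
\[
b_i\cdot a=(i,i+1)\,a+\epsilon_{i,i+1}\qquad(a\in\Omega_n).
\]
The braid $A_{ij}$ translates by $2\epsilon_{ij}$. So $\PP_n$ acts transitively by translations, and the full twist acts trivially. Let $\PP_n^0$ be the kernel of the action of $\PP_n$. By an {\em affine character} of $\Omega_n$ we mean a phase times a character.

We shall arrange that other pure braids act by the characters of $\Omega_n$. Pairing a simply transitive affine action with characters in this way is the idea behind the construction in \cite{eg}. Here the characters will arise as commutators.

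\subsection{A family of nice error bases}

If a group $H$ acts on a finite abelian group $V$, then $(V\oplus\widehat V)\rtimes H$ acts projectively on $\C[V]$ by
\begin{equation}\label{weyl}
(v,\xi,g)\mapsto X(v)Z(\xi)P(g).
\end{equation}
Here $X(v)$ is translation, $Z(\xi)$ is multiplication by $\xi$, and $P(g)$ permutes the basis. The subgroup $V\oplus\widehat V$ acts irreducibly.

We also use the following consequence of Schur's lemma.
\begin{description}
\item[(I)] Let $\pi_1,\pi_2$ be projective unitary representations of a group. If $\pi_1$ is irreducible, and the elements that are scalar in $\pi_1$ act irreducibly in $\pi_2$, then $\pi_1\otimes\pi_2$ is irreducible.
\end{description}

\begin{lem}\label{family}
Let $C$ be cyclic of prime order $\ell\nmid N|S|$. There are a finite group $L=Y\rtimes C$, a Hilbert space $\Kc$, and projective representations $\tau_a:L\to U(\Kc)$, $a\in\Omega_3$, with $\tau_a(1)=1$, such that:
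\begin{enumerate}
\item[(a)] $Y=L'$ contains $S$, and $|Y|=(\dim\Kc)^2$ is prime to $\ell$. The group $L$ is solvable and is generated by $C$ and $2r+6$ elements of $Y$.
\item[(b)] Each $\tau_a$ is irreducible on $Y$. For fixed $g,g'\in L$, the scalar $\tau_a(g)\tau_a(g')\tau_a(gg')^{-1}$ is an affine character of $a$.
\item[(c)] Every character of $\Omega_3$ has the form $a\mapsto[\tau_a(y),\tau_a(y')]$ with commuting $y,y'\in Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m$ prime to $\ell$, let $U_m$ be the augmentation ideal of $\Z_m[C]$. It is free over $\Z_m$. As a $C$-module it is cyclic and self-dual, and it has no nonzero trivial quotient.

By the Kaloujnine--Krasner theorem, $S$ embeds in an iterated permutational wreath product $\Z_{q_r}\wr\dots\wr\Z_{q_1}$, where the primes $q_i$ are the orders of its composition factors. Put $L_0=C$ and
\[
L_i=(V_i\oplus\widehat V_i)\rtimes L_{i-1}=Y_i\rtimes C\qquad(1\le i\le r+1).
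\]
Here $V_i=\mathrm{Ind}_C^{L_{i-1}}U_{q_i}$ for $i\le r$, and $V_{r+1}=U_N^3$ with $L_r$ acting through $C$. Set $L=L_{r+1}$ and $Y=Y_{r+1}$.

Every $V_i$ is self-dual with no nonzero trivial quotient, so $L'=Y$. For $i\le r$ the module $V_i$ is cyclic, and $V_{r+1}$ has three generators. This gives the count $2r+6$. For $i\le r$ the module $V_i$ is also free over $\Z_{q_i}[Y_{i-1}]$. So it contains each transitive permutation module of each subgroup of $Y_{i-1}$. By induction, $Y_i$ contains $\Z_{q_i}\wr\dots\wr\Z_{q_1}$.

Identify $\Omega_3$ with $\Z_N^2$, and define $C$-automorphisms of $V_{r+1}$ by
\[
M_a(v_1,v_2,v_3)=(v_1+a_1v_2+a_2v_3,\;v_2,\;v_3).
\]
Let $\Kc=\bigotimes_i\C[V_i]$. Let $\tau_a$ be the tensor product of the representations (\ref{weyl}), with $X(v)$ replaced by $X(M_av)$ in the last factor. Then (a) holds, and $Y$ acts irreducibly by (I).

Only the last factor of the multiplier depends on $a$. For $(v,\xi,g)$ and $(v',\xi',g')$ it equals $\xi(M_agv')$, which proves (b). For (c), take $y=(\xi,0,0)\in\widehat V_{r+1}$ with $\xi$ of order $N$, and $y'=(0,v_2,v_3)\in V_{r+1}$. The commutator is $\xi(v_2)^{a_1}\xi(v_3)^{a_2}$, and $\xi(v_2),\xi(v_3)$ are arbitrary $N$-th roots of unity.
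\end{proof}

\subsection{UBGR on three strands}

\begin{lem}\label{seed}
There are a Hilbert space $\Hc$, a group $J\supset S$ of order $(\dim\Hc)^2$, a homomorphism $\Phi:\PP_3^0\to J$, and unitaries $\sigma(g,a)$ on $\Hc$, for $g\in\B_3$ and $a\in\Omega_3$, such that:
\begin{enumerate}
\item[(a)] $\sigma(gg',a)=\sigma(g,g'\cdot a)\,\sigma(g',a)$.
\item[(b)] $\Phi(\PP_3')=J$. For each $a$, the restriction of $\sigma(\cdot,a)$ to $\PP_3^0$ factors, modulo phases, through an irreducible projective representation of $J$.
\item[(c)] For $g\in\ker\Phi$, the scalar $\sigma(g,a)$ is an affine character of $a$. Every character arises from some $g\in\PP_3'\cap\ker\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The Fermat curve. Put $\Gamma=PSL_2(\Z)$. The image $K$ of $\PP_3^0$ in $\Gamma$ is the kernel of $F\to\Z_N^2$. It is normal in $\Gamma$ and free of rank $N^2+1$. The compactified quotient $\Sigma$ of the upper half-plane by $K$ is the Fermat curve of degree $N$. The group $H=\Gamma/K$ acts faithfully and holomorphically on $\Sigma$, and $\Sigma/F$ is a sphere.

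A smooth plane curve of degree at least four has genus at least three and is not hyperelliptic. So no nontrivial element of $H$ acts on $H_1(\Sigma,\Z)$ as $\pm1$. Choose a large prime $\ell\nmid 6N|S|$ such that no nontrivial element of $H$ acts as a scalar on $W=H_1(\Sigma,\Z_\ell)$. Let $w:K\to W$ be the natural surjection and let $K_1$ be its kernel. As $\Sigma/F$ is a sphere and $\ell\nmid N$, the $F$-coinvariants of $W$ vanish. Hence $w([F,K])=W$.

The eigenspaces in $\mathrm{Hom}(W,\Z_\ell)$ of the nontrivial elements of $H$ are proper subspaces, and their number is bounded independently of $\ell$. For large $\ell$ they do not cover the space. Choose a functional outside them, and view it as a surjection $\chi:K\to C=\Z_\ell$. Let $\Tc\ni1$ be a transversal for $\Gamma/K$. Then the characters $\chi_t(x)=\chi(t^{-1}xt)$, $t\in\Tc$, have distinct kernels.

The group $H$ preserves the intersection form on $W$, and $\Gamma/K_1\cong W\rtimes H$ by the Schur--Zassenhaus theorem. The Heisenberg--Weil representation \cite{ger} is a projective unitary representation of $W\rtimes Sp(W)$ of degree $|W|^{1/2}$ that is irreducible on $W$. Pull it back to $\B_3$. The single braid relation can be made exact by rescaling the image of $b_2$. This gives a linear representation $\omega$ of $\B_3$ on a space $\Hc_0$.

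(2). The group $J$. Take $L=Y\rtimes C$ from Lemma \ref{family}. By Nielsen moves, $K$ has a free basis all but one of whose elements lie in $\ker\chi$. Since $N^2\ge2r+6$, there is a surjection $\phi:K\to L$ lifting $\chi$. Put $\phi_t(x)=\phi(t^{-1}xt)$, and let $J$ be the image of
\[
\Phi=(w,(\phi_t)_{t\in\Tc}):K\to W\times L^{\Tc}.
\]
We use the same letter $\Phi$ for the induced map on $\PP_3^0$.

We claim that $\Phi(K_1)=Y^{\Tc}$. Each $\phi_t$ maps $K_1$ onto $Y$, since $K'\subset K_1\subset\ker\chi_t$. The image of $K_1$ in $(Y/Y')^{\Tc}$ is a $K$-submodule that maps onto every summand, and $K$ acts on summand $t$ through $\chi_t$. Because $L'=Y$ and $\ell\nmid|Y|$, every composition factor of the $C$-module $Y/Y'$ is nontrivial. So $K$ acts on each composition factor of summand $t$ with kernel $\ker\chi_t$. Different summands thus share no composition factor, and the submodule is all of $(Y/Y')^{\Tc}$.

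By Goursat's lemma and induction, a subgroup of a product of solvable groups is the whole product if it maps onto each factor and onto the product of their abelianizations. This proves the claim. Hence $S\subset J$ and $|J|=|W|\,|Y|^{|\Tc|}$.

The image $F'$ of $\PP_3'$ contains $[F,K]$, so it maps onto $W$. It also contains $K'$, so $\Phi(F')\supset J'$. Since $L/Y$ is cyclic, $[L,Y]=L'=Y$, and so $J'\supset Y^{\Tc}$. Therefore $\Phi(\PP_3')=J$.

(3). The operators. Define a linear representation $\pi_a$ of $K$ by $\pi_a(x)=\tau_a(\phi(x))$ on a free basis. By Lemma \ref{family}(b), for every $x\in K$ the operators $\pi_a(x)$ and $\tau_a(\phi(x))$ differ by an affine character of $a$.

We now apply tensor induction to this family. Put $\Hc=\Hc_0\otimes\Kc^{\otimes\Tc}$, so that $|J|=(\dim\Hc)^2$. For $g\in\B_3$ and $t\in\Tc$, write $gt=t'x_t$ in $\Gamma$, with $t'\in\Tc$ and $x_t\in K$. Let $\sigma(g,a)$ act on $\Hc_0$ by $\omega(g)$. Let it apply $\pi_{t^{-1}\cdot a}(x_t)$ to the tensor factor $t$ and move that factor to position $t'$. Since $K$ acts trivially on $\Omega_3$, we have $t'^{-1}g\cdot a=t^{-1}\cdot a$, and (a) follows.

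If $g\in\PP_3^0$ has image $x\in K$, then
\begin{equation}\label{fibre}
\sigma(g,a)=\omega(g)\otimes\bigotimes_{t\in\Tc}\pi_{t^{-1}\cdot a}(t^{-1}xt).
\end{equation}
Modulo phases this depends only on $\Phi(g)$. The subgroup $Y^{\Tc}$ is scalar on $\Hc_0$ and irreducible on $\Kc^{\otimes\Tc}$, so (I) gives (b).

Each map $a\mapsto t^{-1}\cdot a$ is affine, so (\ref{fibre}) gives the first assertion of (c). For the second, take $y,y'$ as in Lemma \ref{family}(c). Choose $g,g'\in\PP_3^0$ whose images under $\Phi$ are $y,y'$ in the factor $t=1$ and trivial in all other factors. Then $[g,g']\in\PP_3'\cap\ker\Phi$ and $\sigma([g,g'],a)=[\tau_a(y),\tau_a(y')]$.
\end{proof}

\subsection{UBGR on $n$ strands}

\begin{proof}[Proof of Theorem \ref{exist}]
(1). The representation. Identify each triple $I$ with $\{1,2,3\}$ in increasing order. Restriction gives maps $\Omega_n\to\Omega_3$, $a\mapsto a_I$. They are jointly injective, because a function on edges that is constant on every triple is constant. A check on the generators $b_i$ gives
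\begin{equation}\label{res}
(g\cdot a)_{gI}=f_I(g)\cdot a_I\qquad(g\in\B_n).
\end{equation}
Let $h=\dim\Hc$. On $\C[\Omega_n]\otimes\bigotimes_I\Hc$ define
\[
\rho(g)\Big(|a\rangle\otimes\bigotimes_Iv_I\Big)=|g\cdot a\rangle\otimes\bigotimes_Iv'_I,
\qquad v'_{gI}=\sigma(f_I(g),a_I)\,v_I .
\]
By (P3), (\ref{res}) and Lemma \ref{seed}(a), this is a unitary representation of $\B_n$. Its degree is $d=|\Omega_n|\,h^{\binom n3}$, and $|\Omega_n|=N^{\binom n2-1}$.

(2). Irreducibility on $\PP_n$. By (P3), the subgroup $\PP_I'$ fixes every $a$ and acts only on the tensor factor $I$. By Lemma \ref{seed}(c), its image contains multiplication by every character of $a_I$. These characters separate the points of $\Omega_n$. So an operator commuting with $\rho(\PP_n)$ preserves each block $|a\rangle\otimes\bigotimes_I\Hc$. By Lemma \ref{seed}(b), it is a scalar on each block. Since $\PP_n$ permutes the blocks transitively, it is a scalar.

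(3). The index group. Let $G$ be the image of $\PP_n$ in $PU(d)$. The subgroup $\PP_n^0$ has index $|\Omega_n|$, and $f_I(\PP_n^0)\subset\PP_3^0$. Consider
\[
\Psi=(\Phi\circ f_I)_I:\PP_n^0\to J^{\binom n3}.
\]
By Lemma \ref{seed}(c), $\ker\Psi$ acts by affine characters of $\Omega_n$. Its image $G_1$ in $G$ therefore has order at most $|\Omega_n|$. Hence
\[
|G|\le|\Omega_n|\cdot|J|^{\binom n3}\cdot|\Omega_n|=d^2 .
\]
By (\ref{crit}), $G$ is a nice error basis, and equality holds.

Equality shows that $|G_1|=|\Omega_n|$ and that the image of $\PP_n^0$ in $G/G_1$ is $J^{\binom n3}$. This group contains $S$, whose order is prime to $|G_1|$. By the Schur--Zassenhaus theorem, $S$ embeds in $G$.

A suitable $N$ exists for every solvable $S$. The converse in the last assertion of the theorem is \cite{hi}.
\end{proof}

\begin{remark}
These degrees are not powers of two, so the index groups are nonabelian by Lemma \ref{ab}. Taking $S=1$ and $N=p^2$ realizes case (b) of Theorem \ref{main} for any given odd prime $p$.
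\end{remark}

\section{Concluding remarks}

On qubits, and with at least five strands, the abstract error groups of error representations are those of the Jones UBGR at $q=i$, with a possibly larger center. Nonabelian index groups do occur, but only in much larger dimensions. If $d_n$ is the least degree of an error representation of $\B_n$ that is not of Jones type, then for $n\ge7$ we have shown that
\[
3^{n(n-3)/2}\le d_n\le c^{\,n^3}
\]
with an absolute constant $c$. We have not determined the true growth of $d_n$. Theorem \ref{main} also leaves open the nonabelian index groups for $n=3,4$ and the non-nilpotent ones for $n=5,6$. Finally, the parameters of the Clifford codes attached to the groups of Section 4 remain to be studied.

\end{document}
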